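\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{setup}[defn]{Setup}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem*{thma}{Theorem}
\numberwithin{equation}{section}

\newcommand{\V}{\mathbb{V}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Jac}{\textnormal{Jac}}
\newcommand{\adj}{\textnormal{adj}}
\DeclareMathOperator{\Supp}{Supp}

\title[The restriction theorem for adjoint ideals]{A short proof of the restriction theorem for adjoint ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

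\begin{document}

\begin{abstract}
A theorem of Takagi and Eisenstein says that the adjoint ideal along a $\Q$-Gorenstein subvariety of a smooth variety restricts to a multiplier ideal involving the l.c.i.-defect sheaf. Earlier proofs rely on reduction to positive characteristic or on factorizing resolutions. We prove the theorem, with its exact sequence and local vanishing, on an ordinary log-resolution. Cramer's rule and one Poincar\'e residue are enough to carry the usual argument for hypersurfaces over to any codimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a smooth variety, $X \subseteq A$ a subvariety, and $Z$ an $\R_{>0}$-linear combination of subschemes of $A$ whose support does not contain $X$. A basic problem about multiplier ideals is to compare those on $A$ with those on $X$. For a smooth hypersurface the answer is the inclusion
\[\cJ(X, Z_{|X}) \subseteq \cJ(A,Z) \cdot \cO_X\]
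of Esnault and Viehweg \cite{EV}. Its standard proof takes a few lines: pass to a log-resolution, restrict to the strict transform of $X$, and push forward using local vanishing. See \cite{Laz}, Section 9.5, for this proof and its applications.

When $X$ has higher codimension, Takagi \cite{Tak1} introduced an adjoint ideal $\adj_X(A,Z)$. For normal Gorenstein $X$ he computed its restriction to $X$ by tight closure methods. The answer involves the l.c.i.-defect sheaves $J_r$ of Kawakita \cite{Kawakita} and Ein--Musta\c t\u a \cite{EM}, which we recall in Section \ref{secadj}. Eisenstein then obtained the following stronger result (\cite{Eis1}, Theorem 5.1 and Corollaries 5.2, 5.3). The purpose of this paper is to give a simpler proof of it.

\begin{thma}[Theorem \ref{main}, Corollaries \ref{restriction} and \ref{vanishing}] Suppose that $A$ is smooth and that $X \subseteq A$ is $\Q$-Gorenstein of pure codimension $c$, with $rK_X$ Cartier. For every $\R_{>0}$-linear combination $Z$ of subschemes of $A$ whose support contains no component of $X$, restriction of functions to $X$ gives an exact sequence
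\[0 \to \cJ(A, cX + Z) \to \adj_X(A,Z) \to \cJ\left(X, \frac{1}{r}\V(J_r) + Z_{|X}\right) \to 0.\]
Thus the last ideal equals $\adj_X(A,Z) \cdot \cO_X$. Moreover, the line bundle that computes $\adj_X(A,Z)$ on a resolution has no higher direct images.
\end{thma}

Eisenstein's proof rests on the factorizing resolutions of Bravo and Villamayor \cite{BV}, a strengthening of Hironaka's theorem. He refines their existence statement, recasts the adjoint ideal in terms of these resolutions, and establishes an adjunction formula in codimension $c$ through a chain rule for Jacobian ideals. Ein, Ishii and Musta\c t\u a \cite{EIM} follow the same route for Mather--Jacobian multiplier ideals. The other proof of the restriction formula that we know of is Takagi's \cite{Tak2}, which uses test ideals in positive characteristic.

We use neither of these techniques. We stay on an ordinary log-resolution $\pi : Y \to A$, where the adjoint ideal was first defined, and restrict to the divisor $E$ that comes from blowing up $X$. We may arrange that $E$ maps to a log-resolution $f : X' \to X$ of the Jacobian ideal, say by $q : E \to X'$. Then $X'$ is covered by open sets $U$ on which the Jacobian ideal is generated by a single minor. Such a minor involves only $c$ of the equations of $X$, and the main observation is that, by Cramer's rule, these $c$ equations define a proper birational \emph{morphism}
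\[E_U := q^{-1}(U) \longrightarrow P := U \times \bP^{c-1}.\]
One residue then gives the formula (Theorem \ref{adjunction})
\[(K_{Y/A} - c\,\pi^{-1}X + E)_{|E_U} = K_{E_U/P} + q^*\left(K_{X'/X} - \frac{1}{r} f^{-1}\V(J_r)\right),\]
and the theorem follows on pushing forward.

Several ingredients have precedents. When $X$ is a local complete intersection, the exceptional divisor of its blow-up is itself a projective bundle, and Takagi uses this in an example in Section 1 of \cite{Tak1} to find the zero locus of $\adj_X(A,0)$. Fibering $E$ over a resolution of its center is the starting point of Kawamata's subadjunction \cite{Kawamata}. The exact sequence of Lemma \ref{push} and the device that produces $q$ both appear, for log-canonical centers, in Eisenstein's later paper \cite{Eis2}; there the quotient is analyzed with the canonical bundle formula, whereas we compute it directly. Our use of Cramer's rule is an explicit form of Lipman's lemma on invertible Fitting ideals (\cite{Lip}, Lemma 1), which is applied to resolutions of the Jacobian ideal in \cite{EIM}. Finally, Theorem \ref{adjunction} plays the role of Theorem 4.6 of \cite{Eis1}, whose proof also wedges differentials of equations with differentials of coordinates.

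\section{Conventions}

We collect our notation, together with the standard facts to be used.

\begin{enumerate}
\item The ground field $k$ is algebraically closed of characteristic zero. A $\Q$-Gorenstein scheme is normal by definition, so its components are disjoint. The subscheme defined by an ideal sheaf $\cI$ is written $\V(\cI)$.

\item For $Z = \sum \lambda_i Z_i$ we put $\pi^{-1}Z = \sum \lambda_i \pi^{-1}Z_i$, with scheme-theoretic inverse images. A log-resolution of $Z$ is a proper birational morphism $\pi$ with smooth source such that the $\pi^{-1}Z_i$ and the exceptional locus are divisors whose union has simple normal crossings support. By Hironaka's theorem, projective log-resolutions exist. If $V$ is $\Q$-Gorenstein and $\pi : Y \to V$ is any log-resolution of $Z$, then
\[\cJ(V,Z) = \pi_*\cO_Y(\lceil K_{Y/V} - \pi^{-1}Z \rceil).\]
We always regard $\cO_Y(D)$ as a sheaf of rational functions.

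\item Let $E$ be a smooth divisor and $\Delta$ an $\R$-divisor on a smooth variety. If they have no common component and $E \cup \Supp \Delta$ has simple normal crossings, then $\Delta_{|E}$ has simple normal crossings support and
\begin{equation}\label{round}
\lceil \Delta \rceil_{|E} = \lceil \Delta_{|E} \rceil.
\end{equation}

\item Let $\mu : W \to P$ be a proper birational morphism of smooth varieties and let $\Delta$ be an $\R$-divisor on $P$ with simple normal crossings support. Then
\begin{equation}\label{invariance}
\mu_*\cO_W(K_{W/P} + \lceil \mu^*\Delta \rceil) = \cO_P(\lceil \Delta \rceil).
\end{equation}
This is the fact that makes multiplier ideals well defined (compare \cite{Laz}, Lemma 9.2.19). Indeed, if $\Gamma = \lceil \Delta \rceil - \Delta$ then $(P,\Gamma)$ is klt (\cite{KM}, Corollary 2.31), so $K_{W/P} - \lfloor \mu^*\Gamma \rfloor$ is effective and exceptional, and the projection formula applies.

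\item We use Kawamata--Viehweg vanishing in the following form (\cite{KMM}, Theorem 1-2-3). Let $g : W \to S$ be a proper surjective morphism of varieties with $W$ smooth. Let $L$ be a $\Q$-divisor on $W$ with simple normal crossings support that is $g$-nef and is big on the generic fiber of $g$. Then $R^ig_*\cO_W(K_W + \lceil L \rceil) = 0$ for $i > 0$.
\end{enumerate}

\section{The Takagi adjoint ideal on a log-resolution}

From now on $A$, $X$, $Z$, $r$ and $c \geq 1$ are as in the theorem of the introduction. We set $N = \dim A$ and $n = \dim X = N - c$.

A log-resolution $\pi : Y \to A$ of $X + Z$ factors through the blow-up of $X$. On that blow-up each component of $X$ is dominated by exactly one component of the inverse image of $X$. Let $E \subseteq Y$ be the union of the strict transforms of these prime divisors. They are disjoint, so $E$ is smooth. Put
\[F = \pi^{-1}X, \qquad G = \pi^{-1}Z.\]
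Since $X$ is generically smooth, the description of the blow-up of a smooth center gives two facts. First, every component of $E$ has coefficient $1$ in $F$ and $c-1$ in $K_{Y/A}$. Second, if $X$ is irreducible and $h_1, \ldots, h_c$ generate $\cI_X$ at the generic point of $X$, then
\begin{equation}\label{generic}
(\pi, [h_1 : \cdots : h_c]) : E \dashrightarrow X \times \bP^{c-1} \quad \text{is birational.}
\end{equation}

\begin{defn}[Takagi]\label{adjdef} The adjoint ideal of $(A,Z)$ along $X$ is
\[\adj_X(A,Z) = \pi_*\cO_Y(D), \qquad \text{where } D = \lceil K_{Y/A} - cF + E - G \rceil.\]
\end{defn}

This is an ideal of $\cO_A$, independent of $\pi$ (\cite{Tak1}, Section 1). No component of $E$ occurs in $G$ or in $K_{Y/A} - cF + E$. Hence $D_{|E}$ is defined as a divisor, and $\cO_Y(D) \to \cO_E(D_{|E})$ is restriction of rational functions. The vanishing theorem enters only through the next lemma.

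\begin{lemma}\label{push} For every log-resolution $\pi$ of $X + Z$ the sequence
\[0 \to \cJ(A, cX + Z) \to \adj_X(A,Z) \to \pi_*\cO_E(D_{|E}) \to 0\]
is exact, and $R^i\pi_*\cO_Y(D) = 0$ for $i > 0$.
\end{lemma}
\begin{proof} Working locally, we may assume that $K_A$ is trivial and that $X$ is irreducible or empty. A small increase in the coefficients of $Z$ does not change $\lfloor G \rfloor$, so we may take them to be rational. Put $L = -cF - G$. By adjunction and (\ref{round}), the sequence
\[0 \to \cO_Y(D - E) \to \cO_Y(D) \to \cO_E(D_{|E}) \to 0\]
has outer terms isomorphic to $\cO_Y(K_Y + \lceil L \rceil)$ and $\cO_E(K_E + \lceil L_{|E} \rceil)$. As $\pi_*\cO_Y(D-E) = \cJ(A, cX+Z)$, it suffices to show that neither outer term has higher direct images.

The divisor $L$ is $\pi$-nef, because $\cO_Y(-F)$ and the $\cO_Y(-\pi^{-1}Z_i)$ are generated by functions from $A$. The generic fiber of $Y \to A$ is a point. The generic fiber of $E \to X$ does not meet $G$, and by (\ref{generic}) sections of $\cO_Y(-F)$ map it birationally onto a projective space. So $L$ is big on both generic fibers, and Kawamata--Viehweg vanishing applies to both terms.
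\end{proof}

\section{Cramer's rule and adjunction on the exceptional divisor}\label{secadj}

It remains to identify $\pi_*\cO_E(D_{|E})$. We begin by recalling the l.c.i.-defect sheaf. Let $\Jac_X$ be the Jacobian ideal of $X$, locally generated by the $c \times c$ minors of the Jacobian matrix of generators of $\cI_X$. Write the image of the natural map $(\Omega^n_X)^{\otimes r} \to \cO_X(rK_X)$ as $\cI_{r,X} \cdot \cO_X(rK_X)$. The l.c.i.-defect sheaf $J_r$ is an ideal for which $J_r \cdot \cI_{r,X}$ and $\Jac_X^r$ have the same integral closure (\cite{EM}, Corollary 9.4). We need no other property of it.

\begin{setup}\label{setup}\
\begin{enumerate}
\item[(a)] Assume that $A$ is affine, with functions $z_1, \ldots, z_N$ whose differentials are a basis of $\Omega_A$. Assume that $X$ is irreducible and that $\cO_X(rK_X)$ has a generator $\theta$. Write $\cI_X = (h_1, \ldots, h_m)$, and let $\fm$ be the maximal ideal of the local ring of $A$ at the generic point of $X$.

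\item[(b)] Let $f : X' \to X$ be a projective log-resolution of $\V(\Jac_X) + \V(\cI_{r,X}) + \V(J_r) + Z_{|X}$, and put
\[M = K_{X'/X} - \frac{1}{r} f^{-1}\V(J_r).\]
Invertible ideals on $X'$ are integrally closed, so
\begin{equation}\label{defect}
J_r \cdot \cI_{r,X} \cdot \cO_{X'} = \Jac_X^r \cdot \cO_{X'}.
\end{equation}

\item[(c)] Being projective and birational, $f$ is the blow-up of a closed subscheme $B \subsetneq X$ (\cite{Har}, Theorem II.7.17). Let $\pi : Y \to A$ be a log-resolution of $X + Z + B$. Since $E$ dominates $X$, it is not a component of $\pi^{-1}B$, so $\cI_B \cdot \cO_E$ is invertible. Therefore $\pi_{|E} = f \circ q$ for a proper morphism $q : E \to X'$.

\item[(d)] Let $U \subseteq X'$ be a non-empty open set on which $\Jac_X \cdot \cO_{X'}$ is generated by one $c \times c$ minor $\delta$ of the matrix $(\partial h_i/\partial z_j)$. Such sets cover $X'$, since this ideal is invertible. Given $U$, we number the $h_i$ and the $z_j$ so that
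\[\delta = \det\left(\frac{\partial h_i}{\partial z_j}\right)_{1 \leq i,j \leq c},\]
and we put $\zeta = dz_{c+1} \wedge \cdots \wedge dz_N$. Functions and forms keep their names after pull-back.
\end{enumerate}
\end{setup}

The point of (d) is that every $c \times c$ minor divided by $\delta$ is regular on $U$. We use this once for the rows of the Jacobian matrix and once for its columns.

\begin{lemma}\label{cramer} In Setup \ref{setup} the following hold.
\begin{enumerate}
\item[(i)] The classes of $h_1, \ldots, h_c$ form a $k(X)$-basis of $\fm/\fm^2$, and the class of each $h_l$ equals $\sum_{i \leq c} a_{li}h_i$ with $a_{li} \in \cO_{X'}(U)$.
\item[(ii)] The rational $n$-form $\zeta/\delta$ on $U$ has divisor $M_{|U}$.
\end{enumerate}
\end{lemma}
\begin{proof} (i) As $X$ is generically smooth, $d : \fm/\fm^2 \to \Omega_A \otimes k(X)$ is injective. It identifies the $c$-dimensional space $\fm/\fm^2$ with the row space of the Jacobian matrix, sending $h_l$ to the $l$-th row. The first $c$ rows are a basis because $\delta_{|X} \neq 0$. By Cramer's rule applied to the first $c$ columns, each $a_{li}$ is, up to sign, a $c \times c$ minor divided by $\delta$.

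(ii) Solve the relations $dh_1 = \cdots = dh_c = 0$ on $X$ for $dz_1, \ldots, dz_c$. By Cramer's rule the solutions are combinations of $dz_{c+1}, \ldots, dz_N$ with coefficients in $\cO_{X'}(U)$. Hence the image of $f^*\Omega_X^n \to \Omega^n_{X'}$ is generated on $U$ by $\zeta$. Taking $r$-th powers gives $\cO_U \cdot \zeta^{\otimes r} = \cI_{r,X} \cdot \cO_U \cdot \theta$. Multiplying by $J_r$ and using (\ref{defect}), we get
\[J_r \cdot \cO_U \cdot (\zeta/\delta)^{\otimes r} = \cO_U \cdot \theta.\]
The divisor of $\theta$ on $X'$ is $rK_{X'/X}$, and (ii) follows.
\end{proof}

\begin{thm}\label{adjunction} In Setup \ref{setup}, put $E_U = q^{-1}(U)$ and $P = U \times \bP^{c-1}$. Then
\[\mu = (q, [h_1 : \cdots : h_c]) : E_U \to P\]
is a proper birational morphism, and we have an equality of divisors
\[(K_{Y/A} - cF + E)_{|E_U} = K_{E_U/P} + q^*M.\]
\end{thm}
\begin{proof} Fix a point $e \in E_U$ and a local equation $u$ of $F$ at $e$. The functions $s_l = (h_l/u)_{|E}$, for $1 \leq l \leq m$, are regular at $e$ and do not all vanish there. Since $h \mapsto (h/u)_{|E}$ is a $k(X)$-linear map $\fm/\fm^2 \to k(E)$, Lemma \ref{cramer}(i) gives
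\[s_l = \sum_{i \leq c} (a_{li} \circ q)\, s_i,\]
with coefficients regular at $e$. So one of $s_1, \ldots, s_c$ is already non-zero at $e$. This shows that $\mu = (q, [s_1 : \cdots : s_c])$ is a morphism. It is proper because $q$ is, and birational by (\ref{generic}).

We check the formula near $e$. Permuting $h_1, \ldots, h_c$ changes $\delta$ only by a sign, so we may assume that $s_1(e) \neq 0$. Then $h_1$ is a local equation of $F$, and the functions $t_i = h_i/h_1$ are regular at $e$. From
\[\delta \, dz_1 \wedge \cdots \wedge dz_N = dh_1 \wedge \cdots \wedge dh_c \wedge \zeta\]
and $dh_i = t_i\,dh_1 + h_1\,dt_i$ we obtain the following identity of rational forms on $Y$:
\[\frac{dz_1 \wedge \cdots \wedge dz_N}{h_1^c} = \frac{dh_1}{h_1} \wedge dt_2 \wedge \cdots \wedge dt_c \wedge \frac{\zeta}{\delta}.\]
Near $e$ the left side has divisor $K_{Y/A} - cF$. It thus has a simple pole along $E$, and its Poincar\'e residue has divisor $(K_{Y/A} - cF + E)_{|E}$ near $e$.

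At the generic point of $E$ the function $h_1$ is a uniformizer and $\delta$ is a unit. The right side therefore shows that the residue is
\[dt_2 \wedge \cdots \wedge dt_c \wedge \frac{\zeta}{\delta}.\]
This is the pull-back by $\mu$ of the form given by the same expression on the neighborhood $U \times \mathbb{A}^{c-1}$ of $\mu(e)$, where $t_2, \ldots, t_c$ are the affine coordinates. By Lemma \ref{cramer}(ii), the divisor of that form is the pull-back of $M$. So near $e$ the divisor of the residue is also $K_{E_U/P} + q^*M$.
\end{proof}

\section{The restriction theorem of Takagi and Eisenstein}

\begin{thm}\label{main} Let $A$ be a smooth variety and $X \subseteq A$ a closed $\Q$-Gorenstein subscheme of pure codimension $c$, with $rK_X$ Cartier. Let $Z$ be an $\R_{>0}$-linear combination of subschemes of $A$ whose support contains no component of $X$. Then inclusion and restriction to $X$ give an exact sequence
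\[0 \to \cJ(A, cX + Z) \to \adj_X(A,Z) \to \cJ\left(X, \frac{1}{r}\V(J_r) + Z_{|X}\right) \to 0.\]
\end{thm}
\begin{proof} The assertion is local on $A$ and is clear away from $X$, so we may work in Setup \ref{setup}. The divisor $\Delta = M - f^{-1}(Z_{|X})$ on $X'$ has simple normal crossings support, and by definition
\[f_*\cO_{X'}(\lceil \Delta \rceil) = \cJ\left(X, \frac{1}{r}\V(J_r) + Z_{|X}\right).\]
Take $U$ as in the setup and let $p : P \to U$ be the projection, so that $q = p \circ \mu$ on $E_U$. Since $G_{|E} = q^*f^{-1}(Z_{|X})$, Theorem \ref{adjunction} and (\ref{round}) give
\[D_{|E_U} = K_{E_U/P} + \lceil \mu^*p^*\Delta \rceil.\]
Apply (\ref{invariance}) to $p^*\Delta$. As $P = U \times \bP^{c-1}$, we find
\[q_*\cO_{E_U}(D_{|E_U}) = p_*\cO_P(\lceil p^*\Delta \rceil) = p_*\cO_P(p^*\lceil \Delta \rceil) = \cO_U(\lceil \Delta \rceil).\]
These are equalities of sheaves of rational functions, with $k(X)$ viewed as a subfield of $k(E)$. The sets $U$ cover $X'$, so $q_*\cO_E(D_{|E}) = \cO_{X'}(\lceil \Delta \rceil)$, and hence
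\[\pi_*\cO_E(D_{|E}) = f_*\cO_{X'}(\lceil \Delta \rceil).\]
Lemma \ref{push} now gives the required sequence. Its last map sends a function $\varphi$ to $(\varphi \circ \pi)_{|E}$, which is the element $\varphi_{|X}$ of $k(X) \subseteq k(E)$.
\end{proof}

\begin{cor}\label{restriction} Under the same hypotheses,
\[\cJ\left(X, \frac{1}{r}\V(J_r) + Z_{|X}\right) = \adj_X(A,Z) \cdot \cO_X \subseteq \cJ(A,Z) \cdot \cO_X.\]
\end{cor}
\begin{proof} The equality is part of the theorem. The inclusion holds because $E \leq cF$.
\end{proof}

Lemma \ref{push} already contains local vanishing for the adjoint ideal on every log-resolution. In \cite{Eis1} it is stated on a factorizing resolution instead. For completeness we derive that form as well, by the blow-up used in Proposition 3.5 of \cite{Eis1}. We do not need to know that such resolutions exist.

\begin{cor}\label{vanishing} Let $\rho : \overline{A} \to A$ be a log-resolution of $Z$ that is an isomorphism over the generic points of $X$. Suppose that the strict transform $\overline{X}$ is smooth, that it has simple normal crossings with the union of $\Supp(\rho^{-1}Z)$ and the exceptional locus, and that $\cI_X \cdot \cO_{\overline{A}} = \cI_{\overline{X}} \cdot \cO_{\overline{A}}(-R)$ for a divisor $R$, necessarily exceptional. Put
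\[\overline{D} = \lceil K_{\overline{A}/A} - \rho^{-1}Z \rceil - cR.\]
Then $\rho_*\cO_{\overline{A}}(\overline{D}) = \adj_X(A,Z)$, and $R^i\rho_*\cO_{\overline{A}}(\overline{D}) = 0$ for $i > 0$.
\end{cor}
\begin{proof} Let $\sigma : Y \to \overline{A}$ be the blow-up of $\overline{X}$. By the normal crossings hypothesis, $\pi = \rho \circ \sigma$ is a log-resolution of $X + Z$ with $E = \sigma^{-1}\overline{X}$, and
\[F = \sigma^*R + E, \quad K_{Y/A} = \sigma^*K_{\overline{A}/A} + (c-1)E, \quad \lfloor G \rfloor = \sigma^*\lfloor \rho^{-1}Z \rfloor.\]
Thus $D = \sigma^*\overline{D}$. Since $\sigma_*\cO_Y = \cO_{\overline{A}}$ and $R^j\sigma_*\cO_Y = 0$ for $j > 0$, we get $R^i\rho_*\cO_{\overline{A}}(\overline{D}) = R^i\pi_*\cO_Y(D)$ for all $i \geq 0$. Now use Definition \ref{adjdef} and Lemma \ref{push}.
\end{proof}

\begin{remark} For irreducible $X$, the $\Q$-Gorenstein hypothesis served only to express the divisor of $\zeta/\delta$ in terms of $J_r$. Let $X$ be any subvariety, possibly not normal, and let $f$ be a projective log-resolution of $\V(\Jac_X) + Z_{|X}$. The proof of Lemma \ref{cramer}(ii) shows that the divisor of $\zeta$ on $U$ is the Mather discrepancy divisor $\widehat{K}_{X'/X}$. With $M = \widehat{K}_{X'/X} - f^{-1}\V(\Jac_X)$ the rest of the argument is unchanged. It gives the exact sequence with the Mather--Jacobian multiplier ideal of $(X, Z_{|X})$ on the right, which is obtained from factorizing resolutions in Section 2 of \cite{EIM}.
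\end{remark}

\end{document}
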